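\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}

\begin{document}

\title[A short proof of global existence in $L^p_vL^\infty_x$]
{A Short Proof of Global Existence in $L^p_vL^\infty_x$ for the Boltzmann Equation in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

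\begin{abstract}
Deng, Kim and Lee showed that the cutoff Boltzmann equation with hard potentials and diffuse reflection in a bounded $C^1$ domain has a unique global solution, converging exponentially to equilibrium, for data of any size in a weighted $L^p_vL^\infty_x$ space whose relative entropy is small. We give a short proof of this theorem. Characteristics are followed only to their first contact with the boundary, and the Duhamel formula is never iterated. Neither the $H$-theorem nor a preliminary small data theorem is used. The proof works for all $4<p\le\infty$, and the constant in the decay estimate grows like the fourth power of the amplitude instead of exponentially.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Boltzmann equation}
The density $F(t,x,v)\ge0$ of a dilute gas in a container $\Omega\subset\R^3$ evolves by
\begin{equation}\label{BE}
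\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
where
\begin{gather*}
Q(F,F)(v)=\int_{\R^3}\int_{\Sp}B(v-u,\omega)\,[F(v')F(u')-F(v)F(u)]\,d\omega\,du,\\
v'=\frac{v+u}2+\frac{|v-u|}2\,\omega,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\,\omega .
\end{gather*}
We treat cutoff hard potentials:
\[
B=|v-u|^\gamma\, b_0(\cos\theta),\qquad \cos\theta=\frac{(v-u)\cdot\omega}{|v-u|},\qquad 0\le\gamma\le1 .
\]
The function $b_0\ge0$ is bounded, has positive integral, and is supported in $\cos\theta\ge0$. The support condition is no restriction, since $\omega\mapsto-\omega$ exchanges $v'$ and $u'$. The reference equilibrium is $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

\subsection{Domain and boundary condition}
Let $\Omega=\{\xi<0\}$ be bounded and connected, with $\xi\in C^1$ and $\nabla\xi\ne0$ on $\partial\Omega=\{\xi=0\}$. Put $n=\nabla\xi/|\nabla\xi|$ and $\gamma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm n(x)\cdot v>0\}$. The wall reflects diffusely:
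\begin{equation}\label{BC}
F(t,x,v)=c_\mu\,\mu(v)\int_{n\cdot u>0}F(t,x,u)\,(n\cdot u)\,du\qquad\text{on }\gamma_- .
\end{equation}
Here $c_\mu=\sqrt{2\pi}$, so that $d\sigma_x=c_\mu\,\mu(v)\,(n(x)\cdot v)_+\,dv$ is a probability measure.

\subsection{Characteristics}\label{ss:char}
Write $D=\partial_t+v\cdot\nabla_x$. For $x\in\overline\Omega$ and $v\neq0$ the backward exit time and point are
\[
\tb(x,v)=\sup\{\tau\ge0: x-sv\in\Omega\text{ for }0<s<\tau\},\qquad \xb=x-\tb v .
\]
A \emph{characteristic} is a maximal segment of a line $t\mapsto(t,y+tv,v)$ inside $(0,T)\times\Omega\times\R^3$. For fixed $v$, the $C^1$ map $(t,x)\mapsto y=x-tv$ from $\R\times\partial\Omega$ to $\R^3$ has Jacobian $|n\cdot v|$. By the area formula, almost every line meets the boundary finitely often and only transversally, and the measure $dy\,dv$ on lines corresponds to $|n\cdot v|\,dt\,dS\,dv$ on the boundary. Thus null sets of characteristics correspond to null sets in each time slice and in $(0,T)\times\gamma_\pm$.

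Transport equations are understood in the \emph{mild} sense: $Dh=H$ means that $h$ is measurable and is absolutely continuous, with derivative $H$, on almost every characteristic. Initial values and traces are the limits at the endpoints. Integration along characteristics gives Green's formula
\begin{equation}\label{green}
\Big[\int_{\Omega\times\R^3}h\,dx\,dv\Big]_s^t+\int_s^t\!\!\int_{\partial\Omega\times\R^3}h\,(n\cdot v)\,dS\,dv\,d\tau=\int_s^t\!\!\int_{\Omega\times\R^3}Dh\,dx\,dv\,d\tau
\end{equation}
whenever the integrals converge absolutely. If $|h(t,x,v)|\le\Phi(t,v)$ almost everywhere, with $\Phi$ locally integrable, then the boundary traces of $h$ obey the same bound. This is seen by taking the limit along a characteristic at a Lebesgue point of $\Phi(\cdot,v)$.

\subsection{Notations}
\begin{enumerate}
\item $\jb v=(1+|v|^2)^{1/2}$ and $w(v)=\jb v^\beta$.
\item For $g=g(v)$ we write $|g|_{q,k}=\|\jb v^kg\|_{L^q(\R^3)}$ and $|g|_2=|g|_{2,0}$.
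\item For $f=f(x,v)$ we write $\|f\|_2=\|f\|_{L^2(\Omega\times\R^3)}$ and
\[
f^*(v)=\operatorname*{ess\,sup}_{x\in\Omega}|f(x,v)|,\qquad \|f\|_{X_k}=|f^*|_{p,k},\qquad X=X_\beta .
\]
Hence $\|f\|_X=\|wf\|_{L^p_vL^\infty_x}$.
\item Constants $C$, and those implied by $\lesssim$, depend only on $\Omega,B,p,\beta$ and on the exponents in the statement at hand. They never depend on $T$ or on the solution.
\end{enumerate}

\subsection{Perturbation theory near Maxwellian}
Let $F=\mu+\sqrt\mu f$, and define
\begin{gather*}
\Gamma^+(f,g)=\iint B\sqrt{\mu(u)}\,f(v')g(u')\,d\omega\,du,\qquad
\ell(f)=\iint B\sqrt{\mu(u)}\,f(u)\,d\omega\,du,\\
\nu=\ell(\sqrt\mu),\qquad Kf=\Gamma^+(f,\sqrt\mu)+\Gamma^+(\sqrt\mu,f)-\sqrt\mu\,\ell(f),\\
R(f)=\nu+\ell(f),\qquad G(f)=Kf+\Gamma^+(f,f),\qquad
\cZ f=c_\mu\int_{n\cdot v>0}f\sqrt\mu\,(n\cdot v)\,dv .
\end{gather*}
Then $\nu$ is comparable to $\jb v^\gamma$, so $\nu_0=\inf\nu>0$. Also $R(f)\ge0$ whenever $F\ge0$. Problem \eqref{BE}, \eqref{BC} reads
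\begin{equation}\label{PBE}
Df+R(f)f=G(f),\qquad f|_{\gamma_-}=\sqrt\mu\,\cZ f,\qquad f|_{t=0}=f_0 .
\end{equation}
Equivalently $Df+Lf=\Gamma(f,f)$, with $L=\nu-K$ and $\Gamma(f,f)=\Gamma^+(f,f)-\ell(f)f$.

A \emph{solution on $[0,T]$} is a mild solution of \eqref{PBE} with $F\ge0$ and $\sup_{t\le T}\|f(t)\|_X<\infty$. It is \emph{global} if it is a solution on every $[0,T]$. We call $f_0\in X$ \emph{admissible} if
\[
F_0=\mu+\sqrt\mu f_0\ge0\qquad\text{and}\qquad\int_{\Omega\times\R^3}f_0\sqrt\mu\,dx\,dv=0 .
\]

\subsection{Main results}
Throughout the paper the exponents satisfy
\begin{equation}\label{H}
4<p\le\infty,\qquad \beta>2+\gamma-\frac3p .
\end{equation}

\begin{Thm}[Small perturbation problem]\label{small}
There are $\eta_0,C_0>0$ and $\lambda\in(0,\nu_0/16]$ such that every admissible $f_0$ with $\|wf_0\|_{L^p_vL^\infty_x}\le\eta_0$ gives rise to a unique global solution, and
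\[
\|wf(t)\|_{L^p_vL^\infty_x}\le C_0\,e^{-\lambda t}\,\|wf_0\|_{L^p_vL^\infty_x}\qquad(t\ge0).
\]
\end{Thm}

The main theorem concerns data of arbitrary size with small relative entropy
\[
\mathcal E(F_0)=\int_{\Omega\times\R^3}\Big(F_0\log\frac{F_0}\mu-F_0+\mu\Big)\,dx\,dv .
\]

\begin{Thm}[Large amplitude problem]\label{large}
For every $M_0\ge1$ there is $\epsilon_0(M_0)>0$ such that every admissible $f_0$ with
\[
\|wf_0\|_{L^p_vL^\infty_x}\le M_0,\qquad \mathcal E(F_0)\le\epsilon_0(M_0)
\]
gives rise to a unique global solution $F=\mu+\sqrt\mu f\ge0$ of \eqref{BE}, \eqref{BC}, and
\begin{equation}\label{decay}
\|wf(t)\|_{L^p_vL^\infty_x}\le CM_0^4\,e^{-\lambda t}\qquad(t\ge0).
\end{equation}
The constant $C$ is independent of $M_0$, and $\lambda$ is the rate in Theorem \ref{small}.
\end{Thm}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of Deng--Kim--Lee \cite{DKL}. The hypotheses made there imply
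\[
p>4,\qquad \beta>\tfrac32-\tfrac3p+2\gamma,\qquad \beta>3-\tfrac5p .
\]
If $\gamma\ge\frac12$, the second inequality gives \eqref{H}. If $\gamma\le\frac12$, the third does, because $3-\frac5p>\frac52-\frac3p$. In place of \eqref{decay}, \cite{DKL} has the weaker bound $CM_0^5\exp(2CM_0^5/\nu_0)\,e^{-\min\{\lambda,\nu_0/16\}t}$. The entropy condition in \cite[Theorem 1.1]{DKL} is not needed.
\end{remark}

\begin{remark}
The entropy serves only to make $\|f_0\|_2$ small. The rate $\lambda$ is not explicit, because the proof of Lemma \ref{korn} contains a compactness step.
\end{remark}

For general large data, DiPerna--Lions \cite{DL} constructed renormalized solutions. Rates of convergence to equilibrium under a priori smoothness assumptions were obtained by Desvillettes--Villani \cite{DV} and Gualdani--Mischler--Mouhot \cite{GMM}. He--Jiang--Kim--Lee--Park \cite{HJKLP} recently gave a conditional theory without smoothness on the torus. The theory near a Maxwellian began with Ukai \cite{Ukai}. In bounded domains it rests on the $L^2$--$L^\infty$ method of Guo \cite{Guo10}, in which the solution is expanded along stochastic cycles of many reflections and the Duhamel formula is inserted into itself.

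Data of large amplitude were first treated by Duan--Huang--Wang--Yang \cite{DHWY}, in the absence of boundaries. Duan--Wang \cite{DW} handled diffuse reflection for data which are bounded in a weighted $L^\infty$ space and small in $L^2$. They show that the solution eventually enters the range of the small data theorem. Deng--Kim--Lee \cite{DKL} carried this scheme to $L^p_vL^\infty_x$, which required building the small data theory in that space first. For soft potentials without boundaries, see Li \cite{Li} and Kim--Ko \cite{KK}. The works closest to this one are \cite{DW,DKL}. From them we take the use of $R(f)$ as a damping term, the waiting time of order $\log M_0$ after which it is bounded below, the scheme for local existence, and the idea of a pointwise bound on the gain term. Propagating $L^2$ smallness by Gr\"onwall's inequality is also from \cite{DW}.

We now describe what makes the proof short.

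First, we bound $\Gamma^+(f,g)$ pointwise with \emph{both} arguments measured in a norm $|\cdot|_Y$ slightly weaker than $|\cdot|_{p,\beta}$. The estimates in \cite{DW,DKL,KK} keep the strong norm on one factor. Our bound covers $K$ as a special case. It reduces the whole source $G(f)$ to a fixed function of $v$ times $\rho+\rho^2$, where $\rho(t,x)=|f(t,x,\cdot)|_Y$.

Second, $\rho$ is small in $L^r(\Omega)$ for some $r>3$ when $f$ is small in $L^2$. The identity
\begin{equation}\label{disp}
\|\rho(x-sv)\|_{L^r_v}=s^{-3/r}\|\rho\|_{L^r_x},
\end{equation}
which underlies the dispersion estimates of \cite{BD,CP}, has an integrable singularity at $s=0$. A single application of it replaces the iterated Duhamel formula and all the case distinctions in time and velocity.

Third, we solve for the boundary flux $\cZ f$ directly. With damping, its integral equation is a strict contraction in $L^\infty$, so no cycles are needed. Integral equations for the flux are classical (see, for example, \cite{AG}), and a related bound on the damped boundary operator appears in Chang--Zhong \cite{CZ}.

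Fourth, the $L^2$ decay comes from a Korn inequality in space and time, in which the boundary condition is encoded by extending $f$ by zero. The macroscopic equations and the use of unit time intervals are due to Guo \cite{Guo04,Guo10}. The inequality is proved in the way Duvaut--Lions \cite{DuL} prove Korn's, and space-time inequalities of this type have been used for other kinetic models in \cite{AAMN,CLW,DHHM}. This replaces the test functions of Esposito--Guo--Kim--Marra \cite{EGKM} employed in \cite{DKL}. Those rely on $H^2$ estimates for the Poisson equation, which can fail in $C^1$ domains \cite{JK}.

The outcome is a pair of inequalities, Lemmas \ref{weak} and \ref{strong}, valid on time intervals of any length. They give Theorem \ref{large} directly, and Theorem \ref{small} is a by-product. Beyond textbook analysis we quote Carleman's change of variables \eqref{carleman}, the classical properties \eqref{grad} of the collision operator, and Ne\v cas' inequality \eqref{necas}. No result about the spatially inhomogeneous Boltzmann equation is assumed.

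\subsection{Organization of the paper}
Section \ref{s:prelim} contains the estimates in the velocity variable and the one use of entropy. Section \ref{s:linear} treats damped transport, local existence and the $L^2$ estimate. The a priori estimates and the theorems are proved in Section \ref{s:large}. The appendix, Section \ref{s:app}, proves Lemma \ref{coer}.

\section{Preliminaries}\label{s:prelim}

\subsection{Operators and the related estimates}
Let $P$ be the orthogonal projection of $L^2(\R^3)$ onto the span of $\sqrt\mu$, $v_i\sqrt\mu$, $|v|^2\sqrt\mu$, and let $g^\perp=g-Pg$. It is classical \cite{Grad,CIP} that $K$ is bounded and symmetric on $L^2(\R^3)$ and that, for some $c_L>0$ and all $g$ with $|g|_{2,\gamma}<\infty$,\footnote{Strict positivity of $b_0$ is sometimes assumed in order to identify $\ker L$. It is not needed. If $L(\psi\sqrt\mu)=0$, then on almost every collision sphere the function $\omega\mapsto\psi(v')+\psi(u')$ is fixed by the normalized spherical convolution with $b_0$. It is therefore constant, by the Funk--Hecke formula.}
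\begin{equation}\label{grad}
LPg=0,\qquad \int g\,Lg\,dv\ge c_L|g^\perp|_2^2,\qquad P\,\Gamma(g,g)=0 .
\end{equation}
We also use Carleman's change of variables \cite{Carleman}: for fixed $v$ and $H\ge0$,
\begin{equation}\label{carleman}
\int_{\R^3}\int_{\Sp}H(v',u)\,d\omega\,du=4\int_{\R^3}\int_{\Pi_\eta}\frac{H(\eta,u)}{|v-\eta|\,|v-u|}\,dS(u)\,d\eta,
\end{equation}
where $\Pi_\eta$ is the plane $\{u:(u-\eta)\cdot(v-\eta)=0\}$. By symmetry, $v'$ may be replaced by $u'$ on the left.

\begin{Lem}\label{gain}
Let $3<q<\infty$ and $\alpha>2-4/q$. Then
\[
|\Gamma^+(f,g)(v)|\lesssim\jb v^{-\alpha+\gamma-2+1/q}\,|f|_{q,\alpha}\,|g|_{q,\alpha}.
\]
\end{Lem}

\begin{proof}
When $\cos\theta\ge0$ we have
\begin{equation}\label{geom}
|v-u'|=|v'-u|\ge|v-u|/\sqrt2,\qquad |v-v'|=|u'-u| .
\end{equation}
In particular $\jb v\lesssim\jb u\jb{v'}$. Put $\tilde f=\jb\cdot^\alpha|f|$, $\tilde g=\jb\cdot^\alpha|g|$ and $d\pi=\mathbf 1_{\cos\theta\ge0}\,\mu^{1/4}(u)\,d\omega\,du$. Absorbing powers of $\jb u$ into the Gaussian, we get
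\[
|\Gamma^+(f,g)(v)|\lesssim\jb v^{\gamma-\alpha}\int\tilde f(v')\,\tilde g(u')\,\jb{u'}^{-\alpha}\,d\pi\le\jb v^{\gamma-\alpha}\,I_1^{1/q}I_2^{1/q}I_3^{1/m}
\]
by H\"older's inequality. Here $m=q/(q-2)$, $\zeta=m/q$, and
\[
I_1=\int|v-v'|\,\tilde f(v')^q\,d\pi,\qquad I_2=\int|v-u'|\,\tilde g(u')^q\,d\pi,\qquad
I_3=\int\frac{\jb{u'}^{-\alpha m}\,d\pi}{|v-v'|^{\zeta}\,|v-u'|^{\zeta}} .
\]
The hypotheses say exactly that $\zeta<1$ and $\alpha m>2$.

Since $\jb v\le\jb u+|v-u|$, we have, uniformly over planes $\Pi$,
\[
\jb v\int_\Pi\frac{\mu^{1/4}(u)}{|v-u|}\,dS(u)\le\int_\Pi\Big(1+\frac{\jb u}{|v-u|}\Big)\mu^{1/4}(u)\,dS(u)\le C .
\]
So \eqref{carleman} gives $I_1\lesssim\jb v^{-1}|f|_{q,\alpha}^q$ and $I_2\lesssim\jb v^{-1}|g|_{q,\alpha}^q$.

For fixed $u$, the point $u'$ runs over the sphere $\Sigma$ with diameter $[u,v]$, and $d\omega=4|v-u|^{-2}dS(u')$. The part of any sphere inside a ball of radius $\varrho$ has area at most $4\pi\varrho^2$. Summing over dyadic shells, we find
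\[
\int_\Sigma\frac{\jb{u'}^{-\alpha m}}{|u'-u|^{\zeta}}\,dS(u')\le\int_{\Sigma\cap\{|u'-u|\le1\}}\frac{dS(u')}{|u'-u|^{\zeta}}+\int_\Sigma\frac{dS(u')}{\jb{u'}^{\alpha m}}\le C .
\]
By \eqref{geom} and $2+\zeta<3$, it follows that
\[
I_3\lesssim\int_{\R^3}\mu^{1/4}(u)\,|v-u|^{-2-\zeta}\,du\lesssim\jb v^{-2-\zeta}.
\]
Finally $\frac2q+\frac{2+\zeta}m=2-\frac1q$.
\end{proof}

Using $p>4$, we fix once and for all $r\in(5,\infty)$ and $q$ with
\[
\frac5r<1-\frac4p,\qquad \frac1q=\frac1p+\frac1r .
\]
Then $4<q<\infty$. For $k\in\{\beta,\beta-\gamma\}$ set
\[
|g|_{Y_k}=|g|_{q,\,k-4/r},\qquad \phi_k(v)=\jb v^{-k-1+1/p+5/r},\qquad Y=Y_\beta,\qquad\phi=\phi_\beta .
\]
The choice of $r$ gives $|\phi_k|_{p,k}<\infty$. Since $\jb v^{-4/r}\in L^\infty\cap L^r$, H\"older's inequality gives
\begin{equation}\label{holder}
|\psi g|_{Y_k}\le\|\psi\|_{L^r}\,|g|_{p,k},\qquad |g|_{Y_k}\lesssim|g|_{p,k}.
\end{equation}

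\begin{Coro}\label{source}
There is a constant $C_1$ such that, for $k\in\{\beta,\beta-\gamma\}$ and pointwise in $v$,
\begin{align*}
|G(f)-G(g)|&\le C_1\,\phi_k\,\big(1+|f|_{Y_k}+|g|_{Y_k}\big)\,|f-g|_{Y_k},\\
|R(f)-R(g)|&\le C_1\,\nu\,|f-g|_{Y_k}.
\end{align*}
In particular, if $\sqrt\mu+f\ge0$ and $\rho=|f|_Y$, then
\begin{equation}\label{GR}
|G(f)|\le C_1\,\rho\,(1+\rho)\,\phi,\qquad R(f)\ge\nu_0\,(1-C_1\rho)_+ .
\end{equation}
\end{Coro}

\begin{proof}
By \eqref{H} we have $k>2-4/p$, that is, $\alpha=k-4/r>2-4/q$. As $\gamma\le1$, Lemma \ref{gain} gives $|\Gamma^+(f,g)|\lesssim\phi_k|f|_{Y_k}|g|_{Y_k}$. H\"older's inequality gives $|\ell(f)|\lesssim\nu|f|_{Y_k}$, and $\nu\sqrt\mu\lesssim\phi_k$. The first two bounds follow by bilinearity. For \eqref{GR}, take $g=0$ and recall that $R(f)\ge0$.
\end{proof}

The next lemma relates these norms to $L^2$.

\begin{Lem}\label{L2v}
There is $\vartheta\in(0,2/r]$ such that
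\[
|g|_{2,\gamma+1/2}\lesssim|g|_{p,\beta},\qquad
|\Gamma(g,g)|_2\lesssim|g|_{p,\beta}\,|g|_2,\qquad
|g|_Y\lesssim|g|_{p,\beta}^{1-\vartheta}\,|g|_2^\vartheta .
\]
\end{Lem}

\begin{proof}
The first bound is H\"older's inequality, since \eqref{H} says that $\beta-\gamma-\frac12>3(\frac12-\frac1p)$.

For the second, $|\ell(g)|\lesssim\jb v^\gamma|g|_2$ handles the loss term. The Cauchy--Schwarz inequality in $(u,\omega)$ and the pre-postcollisional change of variables give
\[
|\Gamma^+(g,g)|_2^2\lesssim\iiint|v-u|^{2\gamma}g(v')^2g(u')^2\,d\omega\,du\,dv
=4\pi\iint|v-u|^{2\gamma}g(v)^2g(u)^2\,du\,dv,
\]
which is at most $C|g|_{2,\gamma}^2|g|_2^2$.

For the third, write $\jb v^{\beta-4/r}|g|=(\jb v^\beta|g|)^{1-\vartheta}\,|g|^\vartheta\,\jb v^{\beta\vartheta-4/r}$ and apply H\"older's inequality with $\frac1q=\frac{1-\vartheta}p+\frac\vartheta2+\frac1{r_\vartheta}$. As $\vartheta\to0$ we have $r_\vartheta\to r$ and $(\frac4r-\beta\vartheta)r_\vartheta\to4$. So the last factor lies in $L^{r_\vartheta}(\R^3)$ for small $\vartheta$.
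\end{proof}

\subsection{Relative entropy and its application}

\begin{Lem}\label{entropy}
Given $M_0\ge1$ and $\delta>0$, there is $\epsilon_0>0$ such that every admissible $f_0$ with $\|f_0\|_X\le M_0$ and $\mathcal E(F_0)\le\epsilon_0$ satisfies $\|f_0\|_2\le\delta$.
\end{Lem}

\begin{proof}
Both $F_0$ and $\mu$ have mass $|\Omega|$, so Pinsker's inequality gives $\|\sqrt\mu f_0\|_{L^1}^2\le2|\Omega|\epsilon_0$. By Lemma \ref{L2v} and $2<4<p$, we have $\|\jb v^{1/2}f_0\|_2+\|f_0\|_{L^4}\lesssim M_0$. Hence, for any $\Lambda\ge1$,
\[
\|f_0\|_2\le\|f_0\mathbf 1_{|v|\le\Lambda}\|_{L^1}^{1/3}\|f_0\|_{L^4}^{2/3}+\Lambda^{-1/2}\|\jb v^{1/2}f_0\|_2
\lesssim e^{\Lambda^2/12}\epsilon_0^{1/6}M_0^{2/3}+\Lambda^{-1/2}M_0 .
\]
Choose $\Lambda$ large and then $\epsilon_0$ small.
\end{proof}

\section{Local theory and $L^2$ estimate}\label{s:linear}

\subsection{Damped transport equation}
Let $T<\infty$, $k\ge0$ and $f_0\in X_k$. Let $R\ge0$ and $G$ be measurable functions of $(t,x,v)$, with $R/\jb v$ and $\|G(t)\|_{X_k}$ bounded. Consider the linear problem
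\begin{equation}\label{lin}
Df+Rf=G,\qquad f|_{\gamma_-}=\sqrt\mu\,\cZ f,\qquad f|_{t=0}=f_0 .
\end{equation}
For fixed $(t,x,v)$ put $E(s)=\exp\big(-\int_0^sR(t-\tau,x-\tau v,v)\,d\tau\big)$. Integrating along one characteristic, we see that \eqref{lin} is equivalent to
\begin{align}
f&=f^\circ+\mathbf 1_{\tb<t}\,E(\tb)\sqrt{\mu(v)}\;z(t-\tb,\xb),\label{duh}\\
f^\circ&=\mathbf 1_{t\le\tb}\,E(t)f_0(x-tv,v)+\int_0^{\min\{t,\tb\}}E(s)\,G(t-s,x-sv,v)\,ds,\label{duh0}
\end{align}
together with $z=\cZ f$. These formulas also give the trace on $\gamma_+$. For functions of $(t,x)$ we write $\|\cdot\|_\infty$ for the essential supremum over $0<t<T$ and $x$.

\begin{Lem}\label{transport}
Problem \eqref{lin} has exactly one mild solution that is bounded in $X_k$. Moreover:
\begin{enumerate}
\item[(i)] If $f_0\ge0$ and $G\ge0$, then $f\ge0$.
\item[(ii)] If $R\ge\kappa+\eta$, with $\kappa\in\R$ and $\eta>0$, then $\|e^{\kappa t}\cZ f\|_\infty\le C_\eta\|e^{\kappa t}\cZ f^\circ\|_\infty$. The constant $C_\eta$ depends only on $\eta$ and $\Omega$.
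\item[(iii)] If $T\le1$, then $\sup_{t\le T}\|f(t)\|_{X_k}\lesssim\|f_0\|_{X_k}+\int_0^T\|G(t)\|_{X_k}\,dt$.
\end{enumerate}
\end{Lem}

\begin{proof}
A solution that is bounded in $X_k$ has bounded $\cZ f$, because its traces are dominated by $f^*(t,v)$ (Subsection \ref{ss:char}). For $f$ given by \eqref{duh}, the condition $z=\cZ f$ reads
\begin{equation}\label{flux}
z=\cZ f^\circ+\mathcal Bz,\qquad \mathcal Bz(t,x)=\int\mathbf 1_{\tb<t}\,E(\tb)\,z(t-\tb,\xb)\,d\sigma_x(v).
\end{equation}
If $R\ge\kappa+\eta$, then
\[
\|e^{\kappa t}\mathcal Bz\|_\infty\le\|e^{\kappa t}z\|_\infty\;\sup_{x\in\partial\Omega}\int e^{-\eta\tb(x,v)}\,d\sigma_x(v).
\]
The last supremum is less than $1$. Indeed, $\xi(x-sv)=-s|\nabla\xi(x)|\,n(x)\cdot v+o(s)$ uniformly for $x\in\partial\Omega$ and $|v|\le2$. So there is $s_0>0$ such that $\tb\ge s_0$ on $\{|v|\le2,\ n(x)\cdot v\ge1\}$. This set has $\sigma_x$-measure $c_0>0$ independent of $x$, and the supremum is at most $1-c_0(1-e^{-\eta s_0})$.

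The choice $\kappa=-1$, $\eta=1$ is always allowed. Also $|f^\circ|\le f_0^*(v)+\int_0^TG^*(s,v)\,ds$, so both $\|f^\circ(t)\|_{X_k}$ and $\|\cZ f^\circ\|_\infty$ are bounded by a constant times the right side of (iii). Hence \eqref{flux} has the unique bounded solution $z=\sum_{i\ge0}\mathcal B^i\cZ f^\circ$. The series gives (i) and (ii). Then (iii) follows from \eqref{duh} and from (ii) with $\kappa=-1$.
\end{proof}

\subsection{Local-in-time existence}

\begin{Lem}\label{local}
There is $C_2\ge1$, and for each $A\ge1$ a time $\tau(A)\in(0,1]$, with the following property. If $F_0\ge0$ and $\|f_0\|_X\le A$, then \eqref{PBE} has a solution on $[0,\tau(A)]$ with $\|f(t)\|_X\le C_2\|f_0\|_X$. On any interval $[0,T]$ there is at most one solution.
\end{Lem}

\begin{proof}
Let $C_2\geq 1$ be at least twice the constant in Lemma \ref{transport}(iii) for $k=\beta$. Let $\mathcal K$ be the set of measurable $g$ on $[0,\tau]\times\Omega\times\R^3$ with $\sqrt\mu+g\ge0$ and $\|g(t)\|_X\le C_2\|f_0\|_X$ for all $t$. By Fatou's lemma, $\mathcal K$ is complete for the distance $d(g_1,g_2)=\sup_t\|(g_1-g_2)(t)\|_{X_{\beta-\gamma}}$.

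For $g\in\mathcal K$, let $f$ solve \eqref{lin} with $R=R(g)$ and $G=G(g)$. The function $\sqrt\mu+f$ satisfies the boundary condition, and
\[
(D+R(g))(\sqrt\mu+f)=\Gamma^+(\sqrt\mu+g,\sqrt\mu+g)\ge0 .
\]
So it is nonnegative by Lemma \ref{transport}(i). By Lemma \ref{transport}(iii), \eqref{GR} and \eqref{holder},
\[
\|f(t)\|_X\le\big(\tfrac12C_2+C\tau A\big)\|f_0\|_X .
\]
If $f_1,f_2$ are the images of $g_1,g_2$, then
\[
(D+R(g_1))(f_1-f_2)=G(g_1)-G(g_2)-\big(R(g_1)-R(g_2)\big)f_2 .
\]
Since $\|\nu f_2\|_{X_{\beta-\gamma}}\lesssim\|f_2\|_X$, Corollary \ref{source} and Lemma \ref{transport}(iii) with $k=\beta-\gamma$ give
\[
d(f_1,f_2)\le C\tau\,\sup_t\big(1+\|g_1\|_X+\|g_2\|_X+\|f_2\|_X\big)\,d(g_1,g_2).
\]
Thus $g\mapsto f$ is a contraction of $\mathcal K$ when $\tau$ is a small multiple of $1/A$, and its fixed point is the desired solution. The last inequality, applied to two solutions $f_i=g_i$ on successive short intervals, gives uniqueness.
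\end{proof}

\subsection{$L^2$ estimate}\label{ss:L2}
Let $f$ be a solution on $[0,T]$ with admissible data, and put $N(t)=\|f(t)\|_X$. On the boundary write
\[
f=z\sqrt\mu+j,\qquad z=\cZ f .
\]
Then $j=0$ on $\gamma_-$ and $\cZ j=0$. Since $\mu$ is even, it follows that
\[
\int f\sqrt\mu\,(n\cdot v)\,dv=0,\qquad \int f^2\,(n\cdot v)\,dv=\int j^2\,(n\cdot v)_+\,dv .
\]
By Lemma \ref{L2v} and the bound $|f|\le f^*$ on the traces, \eqref{green} applies to $h=f\sqrt\mu$ and to $h=f^2$. In view of \eqref{grad}, the first choice gives
\begin{equation}\label{mass}
\int_{\Omega\times\R^3}f(t)\sqrt\mu\,dx\,dv=0\qquad(0\le t\le T).
\end{equation}
For the second choice, set
\[
y(t)=\|f(t)\|_2^2,\qquad \cD(t)=\|f^\perp(t)\|_2^2+\int_{\gamma_+}j^2\,(n\cdot v)\,dS\,dv .
\]
We have $\int f\,\Gamma(f,f)\,dv=\int f^\perp\Gamma(f,f)\,dv$. So \eqref{grad}, Young's inequality and Lemma \ref{L2v} give, with some $c>0$,
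\begin{equation}\label{energy}
y'+c\,\cD\le CN^2y .
\end{equation}
The dissipation $\cD$ does not contain $Pf$. The next lemma, proved in Section \ref{s:app}, recovers it.

\begin{Lem}\label{coer}
If $I\subset[0,T]$ is an interval of length one, then
\[
\int_I\|Pf\|_2^2\,dt\lesssim\int_I\big(\cD+\|\Gamma(f,f)\|_2^2\big)\,dt .
\]
\end{Lem}

\begin{Lem}\label{L2}
There is a constant $\lambda$, with $0<\lambda\le\min\{1,\nu_0/16\}$, such that every solution with admissible data satisfies
\[
\|f(t)\|_2\le C\exp\Big(-\lambda t+C\int_0^tN(s)^2\,ds\Big)\|f_0\|_2\qquad(0\le t\le T).
\]
\end{Lem}

\begin{proof}
Let $I=[m,m+1]\subset[0,T]$ and $J=\int_IN^2y\,dt$. We use \eqref{energy}, then Lemmas \ref{coer} and \ref{L2v}, then \eqref{energy} again:
\[
y(m+1)\le\int_Iy\,dt+CJ\le C\int_I\cD\,dt+CJ\le C\big(y(m)-y(m+1)\big)+CJ .
\]
Hence $y(m+1)\le e^{-2\lambda}(y(m)+CJ)$ for some $\lambda>0$, which we may decrease. By \eqref{energy} and Gr\"onwall's inequality,
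\begin{equation}\label{gron}
y(t)\le y(m)\exp\Big(C\int_m^tN^2\Big)\qquad(t\ge m),
\end{equation}
and so $J\lesssim y(m)\big(\exp(C\int_IN^2)-1\big)$. Since $1+C(e^s-1)\le e^{Cs}$ for $C\ge1$ and $s\ge0$, we obtain
\[
y(m+1)\le\exp\Big(-2\lambda+C\int_IN^2\Big)\,y(m).
\]
Iterate this, and use \eqref{gron} on the last incomplete interval.
\end{proof}

\section{Large amplitude problem}\label{s:large}

\subsection{The a priori estimates}
Let $f$ be a solution on $[0,T]$ with admissible data, and let $\lambda$ be as in Lemma \ref{L2}. Put $z=\cZ f$ and $\rho(t,x)=|f(t,x,\cdot)|_Y$, with $\rho=0$ for $x\notin\Omega$. We measure $f$ in a strong and in a weak way:
\[
\cN=\cN(T)=\sup_{0\le t\le T}e^{\lambda t}\|f(t)\|_X,\qquad
\cM=\|f_0\|_X+\|e^{\lambda t}\rho\|_\infty+\|e^{\lambda t}z\|_\infty .
\]
Both are finite. Neither of the next two lemmas assumes any smallness.

\begin{Lem}\label{weak}
There is $C_3\ge1$ such that
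\[
\cM\le C_3\|f_0\|_X+C_3\,e^{C_3\cN^2}\cN^{1-\vartheta}\,\|f_0\|_2^\vartheta .
\]
\end{Lem}

\begin{proof}
We have $\vartheta r\le2$, $\Omega$ is bounded, and $\int_0^TN^2\le\cN^2/(2\lambda)$. So Lemmas \ref{L2v} and \ref{L2} give
\begin{equation}\label{rhoLr}
\|\rho(t)\|_{L^r}\lesssim N(t)^{1-\vartheta}\|f(t)\|_2^\vartheta\lesssim\varepsilon\,e^{-\lambda t},\qquad \varepsilon:=e^{C\cN^2}\cN^{1-\vartheta}\|f_0\|_2^\vartheta .
\end{equation}
Add $(\nu_0-R(f))_+f$ to both sides of \eqref{PBE}. Then $f$ solves \eqref{lin} with
\[
R=\max\{R(f),\nu_0\},\qquad G=G(f)+(\nu_0-R(f))_+\,f .
\]
By \eqref{GR} we have $(\nu_0-R(f))_+\lesssim\rho$, and by \eqref{holder} we have $\rho\lesssim\cN$. Therefore
\[
|G(t,x,v)|\lesssim\rho(t,x)\,\Phi(t,v),\qquad \Phi=(1+\cN)\phi+f^*,\qquad |\Phi(t)|_{p,\beta}\lesssim1+\cN .
\]
Since $E(s)\le e^{-\nu_0s}$, formula \eqref{duh0} shows that $|f^\circ|\lesssim H$, in the interior and on $\gamma_+$, where
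\[
H(t,x,v)=e^{-\nu_0t}f_0^*(v)+\int_0^te^{-\nu_0s}\rho(t-s,x-sv)\,\Phi(t-s,v)\,ds .
\]
Take the $Y$ norm in $v$, and apply \eqref{holder} with $\psi(v)=\rho(t-s,x-sv)$. By \eqref{disp}, \eqref{rhoLr} and $r>3$, we get for all $t$ and all $x\in\overline\Omega$
\begin{align*}
|H(t,x,\cdot)|_Y&\lesssim e^{-\nu_0t}\|f_0\|_X+(1+\cN)\int_0^te^{-\nu_0s}s^{-3/r}\|\rho(t-s)\|_{L^r}\,ds\\
&\lesssim e^{-\lambda t}\,W,\qquad W:=\|f_0\|_X+(1+\cN)\,\varepsilon .
\end{align*}
Now $|\cZ f^\circ|\lesssim|H|_Y$, so Lemma \ref{transport}(ii) with $\kappa=\lambda$ and $\eta=\nu_0/2$ gives $\|e^{\lambda t}z\|_\infty\lesssim W$. Then \eqref{duh} gives $|f|\lesssim H+e^{-\lambda t}W\sqrt\mu$, whence $\|e^{\lambda t}\rho\|_\infty\lesssim W$. Thus $\cM\lesssim W$, and the factor $1+\cN$ can be absorbed into the exponential.
\end{proof}

\begin{Lem}\label{strong}
There is $C_4\ge1$ such that $\cN\le C_4\,\cM\,(1+\cM)^3$.
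\end{Lem}

\begin{proof}
This time we use \eqref{duh} and \eqref{duh0} with $R=R(f)$ and $G=G(f)$. Define $t_*\ge0$ by $e^{\lambda t_*}=1+2C_1\cM$. For $t\ge t_*$ we have $C_1\rho\le\frac12$, so \eqref{GR} gives $R\ge\nu_0/2\ge2\lambda$. At earlier times $R\ge0$. Hence
\[
E(s)\le e^{-2\lambda(s-t_*)}\lesssim(1+\cM)^2e^{-2\lambda s}.
\]
Moreover $|G|\le C_1\cM(1+\cM)e^{-\lambda t}\phi$ and $|z|\le\cM e^{-\lambda t}$. It follows that
\[
|f(t,x,v)|\lesssim(1+\cM)^2\,e^{-\lambda t}\Big(f_0^*(v)+\cM(1+\cM)\,\phi(v)+\cM\sqrt{\mu(v)}\Big).
\]
The right side does not depend on $x$. Taking its norm $|\cdot|_{p,\beta}$ finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{large}}]
Set
\[
A=C_4(2+C_3M_0)^4,\qquad A'=3C_2A,
\]
and choose $\delta=\delta(M_0)>0$ such that $C_3\,e^{C_3(A')^2}A'\,\delta^\vartheta\le1$. Let $\epsilon_0(M_0)$ be given by Lemma \ref{entropy}. From now on we use only that $f_0$ is admissible, $\|f_0\|_X\le M_0$ and $\|f_0\|_2\le\delta$.

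If a solution on $[0,T]$ has $\cN(T)\le A'$, then Lemma \ref{weak} gives $\cM\le C_3M_0+1$. Lemma \ref{strong} therefore yields
\begin{equation}\label{boot}
\cN(T)\le A'\quad\Longrightarrow\quad\cN(T)\le A .
\end{equation}
Let $\tau=\tau(A)\le1$ be the time in Lemma \ref{local}. Suppose that the solution exists on $[0,T]$ with $\cN(T)\le A$, as is the case for $T=0$. Lemma \ref{local}, applied at time $T$, extends it to $[0,T+\tau]$. On the new interval
\[
e^{\lambda t}\|f(t)\|_X\le e^{\lambda\tau}C_2\,e^{\lambda T}\|f(T)\|_X\le A' .
\]
By \eqref{boot}, $\cN(T+\tau)\le A$. By induction the solution is global, and $\|f(t)\|_X\le Ae^{-\lambda t}$ for all $t$. This is \eqref{decay}. Uniqueness is part of Lemma \ref{local}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{small}}]
We have $\|f_0\|_2\lesssim\|f_0\|_X$. So for small $\eta_0$ the preceding proof applies with $M_0=1$. It gives a unique global solution with $\cN,\cM\le C$ for all $T$. Lemmas \ref{strong} and \ref{weak} now read
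\[
\cN\lesssim\cM\lesssim\|f_0\|_X+\cN^{1-\vartheta}\|f_0\|_X^\vartheta ,
\]
and Young's inequality gives $\cN\le C_0\|f_0\|_X$.
\end{proof}

\section{Appendix}\label{s:app}

It remains to prove Lemma \ref{coer}. After a translation in time, $I=(0,1)$. Put $\cO=I\times\Omega$ and $\cO'=I\times\R^3$, and let $H^{-m}$ denote the dual of $H^m_0$. We use Ne\v cas' inequality \cite{Necas} (see also \cite[Section 2]{AmG}): on a bounded Lipschitz domain, such as $\cO\subset\R^4$, and for each integer $m\ge0$,
\begin{equation}\label{necas}
\|h\|_{H^{-m}(\cO)}\le C_m\big(\|\nabla_{t,x}h\|_{H^{-m-1}(\cO)}+\|h\|_{H^{-m-1}(\cO)}\big),\qquad h\in H^{-m}(\cO).
\end{equation}

Let $U=(a,b,c)\in L^2(\cO;\R\times\R^3\times\R)$, and \emph{extend $U$ by zero to $\cO'$}. In the sense of distributions on $\cO'$,
\begin{equation}\label{poly}
D\big(a+b\cdot v+c|v|^2\big)=\sA_0+\sA_1\cdot v+v\cdot\sA_2v+|v|^2\,\sA_3\cdot v ,
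\end{equation}
where, with $e_{ij}=\frac12(\partial_ib_j+\partial_jb_i)$,
\[
\sA_0=\partial_ta,\qquad \sA_1=\partial_tb+\nabla_xa,\qquad (\sA_2)_{ij}=\delta_{ij}\partial_tc+e_{ij},\qquad \sA_3=\nabla_xc .
\]
Define a continuous seminorm on $L^2(\cO)$ by
\[
[U]=\|\sA_0\|_{H^{-1}(\cO)}+\|\sA_1\|_{H^{-1}(\cO)}+\|\sA_2\|_{H^{-1}(\cO')}+\|\sA_3\|_{H^{-1}(\cO')} .
\]
The last two norms are taken across $\partial\Omega$. This is how the boundary condition enters.

\begin{Lem}\label{korn}
If $\int_\cO(a+3c)\,dx\,dt=0$, then $\|U\|_{L^2(\cO)}\lesssim[U]$.
\end{Lem}

\begin{proof}
Call a derivative of order $m$ of a component of $U$ \emph{good} if it is a linear combination, with constant coefficients, of derivatives of order $m-1$ of $\sA_0,\dots,\sA_3$. Derivatives of good derivatives are good, and $\partial_ta$ and $\partial_ic$ are good. Since $\partial_ke_{ij}=\partial_k(\sA_2)_{ij}-\delta_{ij}\partial_t(\sA_3)_k$, the identities
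\begin{equation}\label{kornid}
\partial_i\partial_jb_k=\partial_ie_{jk}+\partial_je_{ik}-\partial_ke_{ij},\qquad \partial_t^2b=\partial_t\sA_1-\nabla_x\sA_0
\end{equation}
show that $\partial_i\partial_jb_k$ and $\partial_t^2b_k$ are good. Hence so are
\[
\partial_i\partial_j\partial_ka=\partial_i\partial_j(\sA_1)_k-\partial_t\partial_i\partial_jb_k,\qquad
\partial_t^3c=\partial_t^2(\sA_2)_{11}-\partial_1\partial_t^2b_1 .
\]
Thus every third derivative of $U$ is good, and $\|\nabla_{t,x}^3U\|_{H^{-3}(\cO)}\lesssim[U]$. Applying \eqref{necas} to $U$, $\nabla_{t,x}U$, $\nabla_{t,x}^2U$ with $m=0,1,2$, we obtain
\begin{equation}\label{peetre}
\|U\|_{L^2(\cO)}\lesssim[U]+\|U\|_{H^{-1}(\cO)} .
\end{equation}

Suppose the lemma fails. Then there are $U_i$ satisfying the integral constraint with $\|U_i\|_{L^2}=1$ and $[U_i]\to0$. A subsequence converges in $H^{-1}(\cO)$ by compactness, and then in $L^2(\cO)$ by \eqref{peetre}. The limit $U$ satisfies the constraint, $\|U\|_{L^2}=1$ and $[U]=0$.

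Now $\nabla_xc=0$ on all of $I\times\R^3$, and $c$ vanishes outside $\Omega$, so $c=0$. Then $e_{ij}=0$ on $I\times\R^3$, so $b$ is affine in $x$ by \eqref{kornid}. It vanishes outside $\Omega$, so $b=0$. Finally $\nabla_{t,x}a=0$ on the connected set $\cO$, and the constraint gives $a=0$. This contradicts $\|U\|_{L^2}=1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{coer}}]
Write $Pf=(a+b\cdot v+c|v|^2)\sqrt\mu$. By \eqref{mass}, $U=(a,b,c)$ satisfies the constraint in Lemma \ref{korn}. So it suffices to show that
\[
[U]\lesssim\Theta,\qquad \Theta^2:=\int_I\big(\cD+\|\Gamma(f,f)\|_2^2\big)\,dt .
\]
Fix a monomial $\mathsf m(v)$ of degree at most three. The Gram matrix of these monomials in $L^2(\mu\,dv)$ is invertible. So there is a function $\chi(v)$, equal to $\sqrt\mu$ times a polynomial, such that $\int\chi\sqrt\mu\,\mathsf m\,dv=1$ and $\int\chi\sqrt\mu\,\mathsf m'\,dv=0$ for every other monomial $\mathsf m'$ of degree at most three. Let $\sA_{\mathsf m}$ be the coefficient of $\mathsf m$ in \eqref{poly}. For $\psi\in C_c^\infty(\cO')$, Green's formula \eqref{green} with $h=\psi\chi f$ gives
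\begin{align*}
\langle\sA_{\mathsf m},\psi\rangle&=-\int_{\cO\times\R^3}\chi\,Pf\,D\psi\\
&=\int_{\cO\times\R^3}\chi\Big(f^\perp D\psi+\psi\,\Gamma(f,f)-\psi\,Lf^\perp\Big)
-\int_{I\times\gamma_+}\psi\,\chi\,j\,(n\cdot v)\\
&\qquad-\int_{I\times\partial\Omega}\psi\,z\;n\cdot\Big(\int_{\R^3}\chi\sqrt\mu\,v\,dv\Big).
\end{align*}
The two integrals on the middle line are bounded by $C\Theta\|\psi\|_{H^1(\cO')}$. This follows from the Cauchy--Schwarz inequality, the boundedness of $K$ on $L^2$, and the trace inequality $\|\psi(t)\|_{L^2(\partial\Omega)}\lesssim\|\psi(t)\|_{H^1(\Omega)}$.

If $\mathsf m$ has degree two or three, the last integral vanishes by the choice of $\chi$. This bounds $\sA_2$ and $\sA_3$ in $H^{-1}(\cO')$. For any $\mathsf m$ it vanishes when $\psi\in C_c^\infty(\cO)$. This bounds $\sA_0$ and $\sA_1$ in $H^{-1}(\cO)$. Hence $[U]\lesssim\Theta$.
\end{proof}

\end{document}
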